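\documentclass[prl,aps,twocolumn]{revtex4}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\eop}{\hspace*{\fill}$\blacksquare$}

\begin{document}
\title{Entanglement of formation is additive on open sets of entangled states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the entanglement of formation equals the entanglement
cost on an open set of entangled states in every $d\times d$ system.
For two qutrits we obtain an open set of bound entangled states with
this property. The states are additive with an arbitrary second
state, and every optimal decomposition of the tensor product consists
of vectors that factorize between the two states. The results follow
from a criterion for strong superadditivity near the boundary of the
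separable set. It holds in all finite dimensions and requires neither
symmetry nor low rank.
\end{abstract}
\maketitle

A basic task in quantum information theory is to prepare a mixed
entangled state from as few Bell pairs as possible. Preparing each
copy from its best pure-state ensemble consumes the entanglement of
formation (EOF) $E_f$ \cite{BDSW}. Joint preparation of many copies
consumes the entanglement cost
$E_c(\rho)=\lim_nE_f(\rho^{\otimes n})/n$ \cite{HHT}. The EOF is not
additive in general \cite{Shor,Hastings}, so one would like to know
for which states the limit can be removed.

Additivity was first obtained from conditions on the support of the
state \cite{VDC}. Chen and Chen \cite{CC}, using an observation of
\cite{VW}, showed that it passes from a state to all reweightings of
its optimal decomposition (OD), which they called an OD family, and to
tensor products of such families. Their method needs an additive state
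as its input. Much larger inputs have been found recently. After the
partial results of \cite{Tang,Fang}, strong superadditivity was proved
for all two-qubit states \cite{Dong} and then for all qubit-qudit
states \cite{AF}. There are also results on states of low rank
\cite{QubitInput} and on low-noise channels \cite{LowNoise}. When both
local dimensions exceed two, however, the known additive entangled
states are restricted by rank, support or symmetry. To our knowledge
no open set of them has been found.

In this Letter we find such sets. The OD family of a full-rank state
is determined by one Hermitian operator. Near the separable set this
operator is a small multiple of an entanglement witness. We prove
strong superadditivity of the EOF whenever the limiting witness is
regular, meaning that no two distinct product states on which it
vanishes have a common factor. The proof shows directly that an
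optimal pure state cannot be entangled with a second pair of systems.
It does not use the qubit theorems.

We apply the criterion to arbitrary small perturbations of weakly
entangled isotropic states in every dimension, and to two-qutrit
states with positive partial transpose (PPT). The criterion is
sufficient only, and the neighborhoods it gives are small. It does not
cover the Werner states with $d\geq3$.

We first fix the notation. All spaces are finite dimensional and
logarithms are natural. The entropy of entanglement $E(\psi)$ is
extended to unnormalized vectors by $E(z\psi)=|z|^2E(\psi)$. Then
\begin{equation}
E_f(\rho)=\min\Big\{\sum_iE(\psi_i):\
\rho=\sum_i\ket{\psi_i}\bra{\psi_i}\Big\}.
\end{equation}
For a unit vector $\psi=\sum_is_i\ket{\alpha_i\beta_i}$ in Schmidt
form, put $p_i=s_i^2$ and
$K\psi=\sum_is_i\ln p_i\,\ket{\alpha_i\beta_i}$. Since $s^2\ln s^2$ is
an even $C^1$ function, $E$ is $C^1$. Its derivative at $\psi$ in the
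direction $\chi$ is $-2\re\av{\chi|K\psi}$.

We use the dual description of the EOF \cite{AB}. A Hermitian operator
$W$ on a subspace $\mathcal S$ is a \emph{supporting operator} if
$\bra\psi W\ket\psi\leq E(\psi)$ on $\mathcal S$, with equality for
some $\psi\neq0$. Vectors giving equality are \emph{contact vectors}.
Every ensemble of contact vectors is an OD, so their mixtures form an
OD family. For two pairs $AB$ and $A'B'$, entanglement always refers
to the cut $AA'|BB'$.

\textit{Lemma 1.} (1) Each state $\rho$ has a unique supporting
operator $W_\rho$ on its range with $\Tr\,\rho W_\rho=E_f(\rho)$. All
vectors in an OD of $\rho$ are contact vectors of $W_\rho$.
(2) On full-rank states $W_\rho$ is continuous. It vanishes on the
separable ones, and it inherits any invariance of $\rho$ under local
unitaries or complex conjugation.
(3) If $W'$ is a supporting operator on
$\mathcal S\subset H_{A'B'}$, then $\bra\Psi W'\ket\Psi\leq E(\Psi)$
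for all $\Psi\in H_{AB}\otimes\mathcal S$.

\textit{Proof.} (1) The function $E_f$ is convex and homogeneous on
the positive operators on the range of $\rho$, and $\rho$ is an
interior point. The operators in question are its subgradients at
$\rho$, so one exists. For an OD the nonnegative numbers
$E(\psi_i)-\bra{\psi_i}W_\rho\ket{\psi_i}$ sum to zero, so each
$\psi_i$ is a contact vector. Stationarity at a unit contact vector
$\psi$ says that $W_\rho\psi$ is the projection of $-K\psi$ onto the
range. The $\psi_i$ span the range, which fixes $W_\rho$.

(2) A convex function with unique subgradients on an open set is $C^1$
there \cite{Rock}. The other claims follow from uniqueness.

(3) Measure $A$ and $B$ in orthonormal bases. This does not increase
the average entanglement and leaves vectors in $\mathcal S$. \eop

The next bound lets us estimate entanglement with reference operators
on both sides at once. Its proof uses the variational form of the
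Bures metric; see \cite{Petz}.

\textit{Lemma 2.} For a bipartite vector $Y$ and local operators
$\sigma_1,\sigma_2>0$,
\begin{multline}
-\bra Y\ln(\sigma_1\otimes I+I\otimes\sigma_2)\ket Y\\
\geq E(Y)-\|Y\|^2\ln(\Tr\,\sigma_1+\Tr\,\sigma_2).
\end{multline}

\textit{Proof.} Let $Y=\sum_ny_n\ket{nn}$ in Schmidt form. Put
$M=\sigma_1\otimes I+I\otimes\sigma_2$ and $M_n=\bra{nn}M\ket{nn}$.
For $u\geq0$ take $Z=\sum_ny_n(u+M_n)^{-1}\ket{nn}$. Since
$\bra{nn}M\ket{ll}=0$ for $n\neq l$,
\begin{align*}
\bra Y(u+M)^{-1}\ket Y&\geq2\re\av{Z|Y}-\bra Z(u+M)\ket Z\\
&=\sum_ny_n^2/(u+M_n).
\end{align*}
Subtract $\|Y\|^2/(u+1)$ and integrate over $u\geq0$. This gives
$-\bra Y\ln M\ket Y\geq-\sum_ny_n^2\ln M_n$. Now use the log-sum
inequality and $\sum_nM_n\leq\Tr\,\sigma_1+\Tr\,\sigma_2$. \eop

Let $W$ be a supporting operator on $H_{AB}$, and let $W'$ be one on
$\mathcal S\subset H_{A'B'}$. Define
\begin{equation}\label{mu}
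\mu=\min_{\Psi}\big[E(\Psi)-\bra\Psi(W+W')\ket\Psi\big],
\end{equation}
where $\Psi$ runs over unit vectors in $H_{AB}\otimes\mathcal S$. A
product of contact vectors shows that $\mu\leq0$. Additivity will
follow from $\mu=0$.

Fix a minimizer $\Psi=\sum_is_i\ket{\alpha_i\beta_i}$ and write
$\av{\cdot}$ for expectations in $\Psi$. Complete the Schmidt vectors
to bases of $AA'$ and $BB'$, with $p_i=0$ on the added vectors. For a
vector $Y$ put $Y_{ij}=\av{\alpha_i\beta_j|Y}$. Second variations of
the entropy were used for local additivity in \cite{GF}, and they
enter the proof in \cite{AF}. Here we vary only the first pair, which
eliminates the unknown $W'$.

\textit{Lemma 3.} Let $L=L_A+L_B$, where $L_A$ acts on $A$ and $L_B$
on $B$. They need not be Hermitian. Put $y=L_A\Psi$, $z=L_B\Psi$ and
$Y=y+z$. Then
\begin{gather}
\bra Y(W'+\mu)\ket Y=-\re\av{Y|LK\Psi}-\re\av{L^\dag LW},
\label{first}\\
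\av{L^\dag WL}-\re\av{L^\dag LW}+F(L)\leq|\av L|^2,\label{second}
\end{gather}
where
\begin{equation}\label{F}
F(L)=\sum_{p_i,p_j>0}\frac{\ln p_i-\ln p_j}{p_i-p_j}\,
\re\big[\overline{Y_{ij}}\,(p_iy_{ij}+p_jz_{ij})\big].
\end{equation}
Difference quotients at $p_i=p_j$ mean derivatives.

\textit{Proof.} The function $J(Z)=E(Z)-\bra Z(W+W'+\mu)\ket Z$ is
nonnegative on $H_{AB}\otimes\mathcal S$ and vanishes at $\Psi$. Its
derivative along $L^\dag L\Psi$ is zero. As $W'$ commutes with $L$,
this is (\ref{first}).

The vectors $e^{\zeta L}\Psi$, $\zeta\in\mathbb C$, have constant
Schmidt rank. So $J$ is smooth along this curve, and
$\partial_\zeta\partial_{\bar\zeta}J\geq0$ at $\zeta=0$. Note that
$y_{ij}=0$ if $p_j=0$, and $z_{ij}=0$ if $p_i=0$. Let $f$ be a smooth
function equal to $-p\ln p$ near the nonzero $p_i$ and to zero near
$0$. The reduced state on $AA'$ has $\zeta$-derivative with entries
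$Y_{ij}s_j$ and mixed derivative $YY^\dag$. Second-order perturbation
theory gives the mixed derivative of the trace of $f$ as
\[
\sum_{ij}|Y_{ij}|^2\Big[f'(p_i)+p_j\frac{f'(p_i)-f'(p_j)}{p_i-p_j}\Big].
\]
When $Y_{ij}\neq0$ the bracket equals $-1-\phi_{ij}$, where
$\phi_{ij}=(p_i\ln p_i-p_j\ln p_j)/(p_i-p_j)$. The normalization term
$\|Z\|^2\ln\|Z\|^2$ of $E(Z)$ contributes $\|Y\|^2+|\av L|^2$. Hence
\[
\bra Y(W+W'+\mu)\ket Y+\sum_{ij}\phi_{ij}|Y_{ij}|^2\leq|\av L|^2.
\]
Insert (\ref{first}) and
$(LK\Psi)_{ij}=y_{ij}\ln p_j+z_{ij}\ln p_i$. The terms with $p_i=0$ or
$p_j=0$ cancel, and the others give (\ref{F}). \eop

If $W\neq0$ is a supporting operator on $H_{AB}$, then $Q=-W/\|W\|$ is
block positive, i.e., nonnegative on product vectors. For a
block-positive $Q$ consider the positive operators $\bra fQ\ket f$ on
$A$ and $\bra eQ\ket e$ on $B$, for all unit vectors $f\in H_B$ and
$e\in H_A$. Let $\gamma(Q)$ be the minimum of their second smallest
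eigenvalues, counted with multiplicity. It is continuous in $Q$. We
call $Q$ \emph{regular} if $\gamma(Q)>0$. This is the condition on
product zeros stated above.

\textit{Proposition 1.} Given $d_A,d_B\geq2$ and $\gamma>0$, there is
$\lambda_0>0$ with the following property. Let $W$ be a supporting
operator on $H_{AB}$ with $0<\|W\|<\lambda_0$ and
$\gamma(-W/\|W\|)>\gamma$. Then for every $A'$, $B'$, $\mathcal S$ and
$W'$ we have $\mu=0$ in (\ref{mu}). Every minimizer is the product of a
contact vector of $W$ and a contact vector of $W'$.

\textit{Proof.} Write $W=-\lambda Q$ with $\lambda=\|W\|$. The symbols
$O(\cdot)$ and $o(\cdot)$ refer to $\lambda\to0$. They depend only on
$d_A$, $d_B$ and $\gamma$, and never on the second pair. Let $\rho$ be
the marginal of a minimizer $\Psi$ on $AB$, and let $1-m$ be its
largest eigenvalue. We show in four steps that $m=0$.

(i) \emph{The marginal is close to a pure product state.} We start
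from the relation between entanglement loss and classical correlation
used in \cite{Yang}. Apply a fixed informationally complete
measurement to $A$. The average entanglement drops by the mutual
information between the outcome and $BB'$. This is at least the mutual
information $\chi$ between the outcome and $B$. By Lemma 1(3) the
remaining entanglement is at least $\av{W'}$. Since $\mu\leq0$, we get
$\chi\leq\av W$.

Put $\theta=\|\rho-\rho_A\otimes\rho_B\|_1$. Pinsker's inequality and
informational completeness give $\chi\geq c\theta^2$, where $c>0$
depends only on $d_A$ and $d_B$. Thus
\[
c\theta^2\leq\lambda\theta-\lambda\Tr\,Q(\rho_A\otimes\rho_B).
\]
The last trace is nonnegative, so both it and $\theta$ are
$O(\lambda)$. If $f$ is a leading eigenvector of $\rho_B$, then
$\rho_B\geq\ket f\bra f/d_B$. Block positivity gives
\[
\Tr\,Q(\rho_A\otimes\rho_B)\geq\gamma(1-\|\rho_A\|)/d_B.
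\]
So $\|\rho_A\|=1-O(\lambda)$, and likewise for $\rho_B$. Hence $\rho$
is within $O(\lambda)$ of a pure product state in trace norm. We can
therefore write
\begin{equation}
\rho=(1-m)\ket x\bra x+\tau,\qquad \ket x=\sum_kc_k\ket{kk},
\end{equation}
with $\tau\geq0$, $\tau x=0$ and $\Tr\,\tau=m=O(\lambda)$. The Schmidt
coefficients satisfy $c_k=O(\lambda)$ for $k\geq1$. Since
$\|\ket{00}-\ket x\|=O(\lambda)$, we also have
\begin{equation}\label{base}
\bra{00}\tau\ket{00}=O(\lambda^2m),\qquad\bra{00}Q\ket{00}=O(\lambda).
\end{equation}

(ii) \emph{Operators that annihilate $x$.} For $k\geq1$ let
$a=\ket k\bra0$ on $A$, $b=\ket k\bra0$ on $B$, and
$t=c_k/c_0=O(\lambda)$. If one system has no level $k$, its operator
and $t$ are set to zero. We suppress the index $k$ where possible.
Define
\begin{equation}
L=a^\dag-tb,\qquad\tilde L=b^\dag-ta.
\end{equation}
These are analogues of the annihilators of a two-mode squeezed vacuum,
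and $Lx=\tilde Lx=0$. So the expectation of any product on $AB$ that
ends in $L$ or $\tilde L$, or begins with $L^\dag$ or $\tilde L^\dag$,
can be computed with $\tau$ in place of $\rho$. In particular
$Y=L\Psi$ and $\tilde Y=\tilde L\Psi$ have squared norms $O(m)$.

In unlabeled sums below, $(i,j)$ runs over ordered pairs with
$p_i,p_j>0$. For such a pair put
\begin{gather*}
r=s_j/s_i,\quad\xi=s_i\bra{\alpha_j}a\ket{\alpha_i},\quad
\eta=s_i\bra{\beta_j}b\ket{\beta_i},\\
n_\pm=\tfrac12|\xi\pm\bar\eta|^2.
\end{gather*}
Then $Y_{ij}=r\bar\xi-t\eta$ and $\tilde Y_{ji}=r\bar\eta-t\xi$, so
\begin{equation}
N:=|Y_{ij}|^2+|\tilde Y_{ji}|^2=(r-t)^2n_++(r+t)^2n_-.
\end{equation}
Let $\kappa=\av{a^\dag a+b^\dag b}-\sum(n_++n_-)\geq0$. This is the
weight of $a\Psi$ outside the support on $AA'$ plus the weight of
$b\Psi$ outside the support on $BB'$. The entries $Y_{ij}$ and
$\tilde Y_{ji}$ with $p_j=0$ thus have total weight $t^2\kappa$.

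From the definitions, $\sum r(n_+-n_-)=2\re\av{ab}$ and
$\sum r^2(n_++n_-)\leq\av{aa^\dag+bb^\dag}$. It follows that
\begin{align}
T_1&:=\sum\big[(r-t)n_+-(r+t)n_-\big]-t\kappa\nonumber\\
&=\re\av{b^\dag L+a^\dag\tilde L}=O(\lambda m),\label{T1}\\
T_2&:=\sum\big[(r-t)(1-rt)n_+\nonumber\\
&\qquad\quad-(r+t)(1+rt)n_-\big]-t\kappa\nonumber\\
&\geq\re\av{\tilde LL+L\tilde L}=O(\lambda m).\label{T2}
\end{align}
To see the two estimates, compute the expectations with $\tau$. Each
term either contains a factor $t$ or equals
$\Tr\,\tau a^\dag b^\dag=\bra{kk}\tau\ket{00}$. The latter is
$O(\lambda m)$ by (\ref{base}) and the Cauchy--Schwarz inequality.

(iii) \emph{The operator $\tau$ has little weight on $\ket{kl}$ with
$k,l\geq1$.} Let $R_A$ and $R_B$ be the reduced states of $\Psi$ on
$AA'$ and $BB'$, each tensored with the identity. Define
\begin{align*}
C&=-\bra Y\ln(\lambda R_A+R_B)\ket Y+\re\av{Y|LK\Psi},\\
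\tilde C&=-\bra{\tilde Y}\ln(R_A+\lambda R_B)\ket{\tilde Y}
+\re\av{\tilde Y|\tilde LK\Psi}.
\end{align*}
They are finite, since $Y$ and $\tilde Y$ have no entries with
$p_i=p_j=0$. Expanding in the Schmidt bases gives
\begin{multline*}
C+\tilde C=-\sum N\ln(1+\lambda/r^2)-t^2\kappa\ln\lambda\\
+t\sum(\ln r^2)\big[(r-t)n_+-(r+t)n_-\big].
\end{multline*}
For $t=0$ this is nonpositive. For $t>0$ subtract $(t\ln t^2)T_1$.
This replaces $\ln r^2$ by $\ln(r^2/t^2)$, and it replaces the
$\kappa$ term by $t^2\kappa\ln(t^2/\lambda)$. The latter is
nonpositive, since $t^2\leq\lambda$ for small $\lambda$.

For $r\geq t$ we have $t\ln(r/t)\leq r-t$, and the $n_-$ term is
nonpositive. For $r<t$ we have
$t\ln(t/r)\leq(t-r)[1+\ln(t/r)]$ and
$\ln(1+\lambda/r^2)\geq\ln(t^2/r^2)$. In both cases a pair $(i,j)$
contributes at most $2N$ in total. By (\ref{T1}),
\begin{equation}\label{upper}
C+\tilde C\leq2\sum N+(t\ln t^2)T_1=O(m).
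\end{equation}

For a lower bound, let $P_0=\ket0\bra0$ and $P_1=I-P_0$ act on $B$.
Pinching gives $R_B\leq2(P_0R_BP_0+P_1R_BP_1)$. Use operator
monotonicity of the logarithm and apply Lemma 2 to $P_0Y$ and $P_1Y$.
Singular operators are handled by adding a vanishing multiple of the
identity. We obtain
\begin{multline*}
-\bra Y\ln(\lambda R_A+R_B)\ket Y\geq E(P_0Y)+E(P_1Y)\\
-\|P_1Y\|^2\ln(\lambda+\av{P_1})-O(m).
\end{multline*}
By Lemma 1(3), $E(P_0Y)+E(P_1Y)\geq\bra YW'\ket Y$. By (\ref{first})
and $\mu\leq0$,
\[
\re\av{Y|LK\Psi}\geq-\bra YW'\ket Y-O(\lambda m).
\]
Hence $C\geq-\|P_1Y\|^2\ln(\lambda+\av{P_1})-O(m)$. The same argument
with the parties exchanged gives $\tilde C\geq-O(m)$. As
$\av{P_1}=O(\lambda)$, comparison with (\ref{upper}) shows that
$\|P_1Y\|^2=O(m/|\ln\lambda|)$. On the other hand,
\[
\|P_1Y\|^2=\sum_{l\geq1}\bra{kl}\tau\ket{kl}+O(\lambda m).
\]
Let $\Pi$ project onto the span of all $\ket{k0}$ and $\ket{0k}$ with
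$k\geq1$. Together with (\ref{base}) we have shown that
$\Tr\,\tau(I-\Pi)=o(m)$. Since $\tau\geq0$, the Cauchy--Schwarz
inequality yields
\begin{equation}\label{tangent}
\|\tau-\Pi\tau\Pi\|_1=o(m).
\end{equation}

(iv) \emph{The second variation excludes the remaining weight.} Put
$w(r)=r\ln(r^{-2})/(1-r^2)$, with $w(0)=0$ and $w(1)=1$. Then
(\ref{F}) becomes
\begin{multline*}
F(L)+F(\tilde L)=\sum w(r)\big[(r-t)(1-rt)n_+\\
+(r+t)(1+rt)n_-\big].
\end{multline*}
This equals $\Delta+w(t)T_2$, where
\begin{align*}
\Delta={}&\sum[w(r)-w(t)](r-t)(1-rt)n_+\\
&+\sum[w(r)+w(t)](r+t)(1+rt)n_-+tw(t)\kappa.
\end{align*}
We have $w(r)=u/\sinh u$ with $u=\ln r$. So $w(r)\geq w(t)$ exactly
when $t\leq r\leq1/t$, and every term of $\Delta$ is nonnegative.
Since $w(t)=o(1)$, (\ref{T2}) gives
\begin{equation}\label{Fbound}
F(L)+F(\tilde L)\geq\Delta-o(\lambda m).
\end{equation}

On $(0,1]$ the function $w$ is increasing and $w(r)\geq r$. Also
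$w'\geq2$ on $(0,e^{-2}]$. For $t\leq e^{-2}/2$ and $r\leq1$ it follows
that $|w(r)-w(t)|\geq e^{-2}|r-t|$. Therefore
\begin{equation}\label{slack}
9\Delta\geq\sum_{r\leq1}N+t^2\kappa
=\sum_{p_j\leq p_i}\big(|Y_{ij}|^2+|\tilde Y_{ji}|^2\big).
\end{equation}
Restore the index $k$ and put $D=\sum_k\Delta_k$. Split the inner
product $\av{\tilde Y_l|Y_k}$ into the entries with $p_j\leq p_i$ and
the rest. By (\ref{slack}), $Y_k$ has squared norm at most $9D$ on the
first set, and $\tilde Y_l$ has squared norm at most $9D$ on the
second. So $\av{\tilde Y_l|Y_k}=O(\sqrt{mD})$. This inner product also
equals $\Tr\,\tau\tilde L_l^\dag L_k$. Hence, for $k,l\geq1$,
\begin{equation}\label{coh}
\bra{k0}\tau\ket{0l}=O(\sqrt{mD}+\lambda m).
\end{equation}

Now sum (\ref{second}) over all $L_k$ and $\tilde L_k$, and let $G$ be
the sum of the terms containing $W$. These terms can be computed with
$\tau$. Setting $t_k=0$ in them and using (\ref{tangent}) changes $G$
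by $o(\lambda m)$. On the range of $\Pi$ we have
$a_k^\dag=\ket{00}\bra{k0}$, $b_k^\dag=\ket{00}\bra{0k}$ and
$\sum_k(a_ka_k^\dag+b_kb_k^\dag)=I$. Thus
\[
G=\lambda\Tr\big[\Pi\tau\Pi\,(Q-\bra{00}Q\ket{00})\big]+o(\lambda m).
\]
Let $v$ be a lowest eigenvector of $Q_0={}_B\bra0Q\ket0_B$. Then
$Q_0\geq\gamma(I-\ket v\bra v)$, so (\ref{base}) implies
$|\av{v|0}|^2=1-O(\lambda)$. Hence the block of $Q$ on the span of the
$\ket{k0}$, $k\geq1$, is at least $\gamma-O(\lambda)$. The same holds
for the $\ket{0k}$. The off-diagonal blocks are controlled by
(\ref{coh}), and so
\begin{equation}\label{G}
G\geq\lambda\gamma m-O(\lambda\sqrt{mD})-o(\lambda m).
\end{equation}
Finally, $\Pi a_k^\dag\Pi=\Pi b_k^\dag\Pi=0$ and (\ref{tangent}) show
that $\av{L_k}$ and $\av{\tilde L_k}$ are $o(m)$. Their squared moduli
are $o(\lambda m)$, because $m=O(\lambda)$.

Combining (\ref{second}), (\ref{Fbound}) and (\ref{G}), we get
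\[
\lambda\gamma m+D\leq O(\lambda\sqrt{mD})+o(\lambda m)
\leq D+o(\lambda m).
\]
For $\lambda$ below a threshold depending only on $d_A$, $d_B$ and
$\gamma$, this forces $m=0$. Then $\Psi=x\otimes x'$, and
\[
\mu=[E(x)-\bra xW\ket x]+[E(x')-\bra{x'}W'\ket{x'}].
\]
Both brackets are nonnegative and $\mu\leq0$, so both vanish. \eop

We now pass from operators to states. For a full-rank entangled state
put $Q_\rho=-W_\rho/\|W_\rho\|$. Let $\mathcal U$ be the set of such
states for which $W_\rho$ meets the hypotheses of Proposition 1 with
some $\gamma>0$. By Lemma 1(2), $\mathcal U$ is open in the set of all
states. A nonzero block-positive $Q$ is \emph{tangent} at a separable
state $\sigma$ if $\Tr\,Q\sigma=0$.

\textit{Proposition 2.} (1) Let $\rho$ lie in $\mathcal U$, or in the
OD family of a state in $\mathcal U$. Every state $\Omega$ on $AA'BB'$
with marginals $\rho$ on $AB$ and $\omega$ on $A'B'$ satisfies
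\begin{equation}\label{ssa}
E_f(\Omega)\geq E_f(\rho)+E_f(\omega).
\end{equation}
For every bipartite state $\omega$,
\begin{align}
E_f(\rho\otimes\omega)&=E_f(\rho)+E_f(\omega),\label{add}\\
E_c(\rho\otimes\omega)&=E_f(\rho)+E_c(\omega).\label{cost}
\end{align}
In particular $E_c(\rho)=E_f(\rho)$. Each vector in any OD of
$\rho\otimes\omega$ is a product across $AB|A'B'$.

(2) Let entangled states $\rho_n$ converge to a full-rank separable
state $\sigma$. Every limit point of $Q_{\rho_n}$ is tangent at
$\sigma$. If all these limit points are regular, then
$\rho_n\in\mathcal U$ for large $n$.

(3) If all operators tangent at a full-rank separable state $\sigma$
are regular, then (\ref{ssa})--(\ref{cost}) hold for all $\rho$ in a
neighborhood of $\sigma$.

\textit{Proof.} (1) There is a $W$ as in Proposition 1 with
$\Tr\,\rho W=E_f(\rho)$. Take $W'=W_\omega$ on the range $\mathcal S$
of $\omega$. The vectors of any decomposition of $\Omega$ lie in
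$H_{AB}\otimes\mathcal S$. Summing $E(\Psi)\geq\bra\Psi(W+W')\ket\Psi$
over an OD gives (\ref{ssa}). Products of ODs give the reverse
inequality for $\rho\otimes\omega$. Each normalized vector in an OD of
$\rho\otimes\omega$ is then a minimizer in (\ref{mu}), so it
factorizes. Applying (\ref{add}) $n$ times to
$\rho^{\otimes n}\otimes\omega^{\otimes n}$ gives (\ref{cost}).

(2) We have $\Tr\,Q_{\rho_n}\rho_n<0$. A limit point $Q$ is block
positive, has norm one and obeys $\Tr\,Q\sigma\leq0$, so it is tangent.
If all limit points are regular, compactness gives
$\liminf\gamma(Q_{\rho_n})>0$. Also $W_{\rho_n}\to W_\sigma=0$ by
Lemma 1(2).

(3) By (2), all entangled states sufficiently near $\sigma$ lie in
$\mathcal U$. For separable $\rho$, (\ref{ssa}) follows from
Lemma 1(3). \eop

Proposition 2 supplies new inputs for the construction of \cite{CC}.
All OD families of tensor products of states in $\mathcal U$ are
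additive. For these states it also gives a converse: the products of
contact vectors are the only vectors that can occur in an OD.

As a first example take the $d\times d$ isotropic states
\cite{TV,Fang}. Put $\ket\Phi=\sum_i\ket{ii}$. The isotropic state
$\rho_F$ is the combination of $I$ and $\ket\Phi\bra\Phi$ with
$\bra\Phi\rho_F\ket\Phi=dF$. It is entangled exactly for $F>1/d$, and
$\rho_{1/d}$ has full rank. By Lemma 1(2), $Q_{\rho_F}$ commutes with
all $U\otimes\bar U$. The only such operators tangent at $\rho_{1/d}$
are the positive multiples of $Q=I-\ket\Phi\bra\Phi$. This operator is
regular, since $\bra fQ\ket f=I-\ket{\bar f}\bra{\bar f}$ and likewise
on the other side. So for every $d$ there is $\delta_d>0$ such that
\[
\rho_F\in\mathcal U\quad\text{for}\quad1/d<F<1/d+\delta_d.
\]
As $\mathcal U$ is open, every sufficiently small perturbation of such
a state has $E_c=E_f>0$, whether or not it retains any symmetry.

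Next we show that $\mathcal U$ contains bound entangled states. Let
$d=3$, with indices taken modulo $3$. Put
$\Pi_0=\sum_i\ket{ii}\bra{ii}$ and
$\Pi_\pm=\sum_i\ket{i,i\pm1}\bra{i,i\pm1}$. For $g\geq0$ consider the
full-rank states
\begin{equation}
\sigma_g=\frac{g\ket\Phi\bra\Phi+2\Pi_0+5\Pi_++2\Pi_-}{3g+27}.
\end{equation}
The partial transpose of the numerator has eigenvalue $g+2$ on the
vectors $\ket{ii}$, and three blocks
$\big(\begin{smallmatrix}5&g\\g&2\end{smallmatrix}\big)$. It is
positive definite for $g<\sqrt{10}$.

The states are real. They are invariant under $U\otimes\bar U$ for $U$
in the group generated by the diagonal unitaries and the cyclic shift.
Consider the product vectors
\begin{align*}
\varphi_1&=(\ket0+\ket1+\ket2)\otimes(\ket0+\ket1+\ket2),\\
\varphi_2&=(\sqrt2\ket0+\ket1)\otimes(\ket0+\sqrt2\ket1).
\end{align*}
The group average of $\ket{\varphi_1}\bra{\varphi_1}$ is
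$\ket\Phi\bra\Phi+\Pi_++\Pi_-$. That of
$3\ket{\varphi_2}\bra{\varphi_2}$ is
$2\ket\Phi\bra\Phi+2\Pi_0+4\Pi_++\Pi_-$. Their sum is $36\sigma_3$, so
$\sigma_3$ is separable.

A real invariant Hermitian operator has the form
$q_0\Pi_0+q_+\Pi_++q_-\Pi_--q\ket\Phi\bra\Phi$. If it is tangent at
$\sigma_3$, its expectation vanishes on $\varphi_1$ and $\varphi_2$.
The first condition reads $q_0+q_++q_-=3q$. On
$(\sqrt z\ket0+\ket1)\otimes(\ket0+\sqrt z\ket1)$ the expectation is
$q_+z^2+(2q_0-4q)z+q_-$. This is nonnegative for $z\geq0$, so it has a
double root at $z=2$. Hence the operator is a positive multiple of
\begin{equation}
Q_*=4\Pi_0+\Pi_++4\Pi_--3\ket\Phi\bra\Phi,
\end{equation}
which is the witness of a generalized Choi map \cite{CKL}.

For unit vectors $e,f$ put $u_i=|e_i|^2$ and $v_i=|f_i|^2$. The map
$(Ov)_i=(2v_i+2v_{i+1}-v_{i-1})/3$ is orthogonal. Expanding the squares
shows that
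\begin{equation}
\tfrac23\bra{ef}Q_*\ket{ef}=\|u-Ov\|^2
+\sum_{i\neq j}|e_i\bar e_j-\bar f_if_j|^2.
\end{equation}
So $Q_*$ is block positive. In a product zero each factor determines
the other up to a phase, so $Q_*$ is regular. Moreover
$\Tr\,Q_*\sigma_g=5(3-g)/(g+9)$, and hence $\sigma_g$ is entangled for
$g>3$.

By Lemma 1(2) and Proposition 2(2), there is $0<\delta<\sqrt{10}-3$
such that $\sigma_g\in\mathcal U$ for $3<g<3+\delta$. Each of these
states has a neighborhood consisting of PPT states in $\mathcal U$. PPT
states have zero distillable entanglement $E_d$ \cite{HHH}. On this
open set of two-qutrit states we therefore have
\begin{equation}
E_c=E_f>0=E_d.
\end{equation}
The example also gives an instance of Proposition 2(3). Ha and Kye
proved that $Q_*$ spans an exposed ray of the block-positive cone
\cite{HK}. So its positive multiples are the only tangent operators at
any state in the relative interior of the face
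$\{\sigma\text{ separable}:\Tr\,Q_*\sigma=0\}$. These states have full
rank, because the face contains $\sigma_3$. The EOF is thus additive on
a whole neighborhood of each of them.

In summary, the EOF is strongly superadditive near every full-rank
separable state whose tangent witnesses are regular. This removes the
regularization from the entanglement cost on open sets of entangled
states in every $d\times d$ system, and on an open set of bound
entangled two-qutrit states. We have not optimized the threshold
$\lambda_0$, and we do not know whether regularity can be dropped. The
natural test is the Werner state with $d\geq3$. Its witness is the
swap operator, which is not regular.

\end{document}
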